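\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Nonperturbative kinetics of the annihilation reaction
$A+A\rightarrow\varnothing$ in a random incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time decay of the density $n(t)$ in the reaction
$A+A\to\varnothing$ advected by a Gaussian incompressible flow with energy
spectrum $gk^{1-2\epsilon}$, $\epsilon<1$, and correlation time
$k^{-2+\eta}$. The model is regularized on a lattice, and no expansion in the
exponents or in the coupling constants is made. At the critical dimension
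$d=2$ we prove that $n(t)=(Kt)^{-1}[1+O(t^{-a})]$, with $K,a>0$, if and only
if $\zeta=2\epsilon-\max(\eta,0)$ is positive. The rate constant $K$ is
expressed exactly through a two-particle survival probability, and
$K\sim4\pi D\zeta/\ln(1/g)$ as $g\to0$, where $D$ is the diffusion constant.
For $\zeta<0$ the density is of order $\ln t/t$. Frozen flows are included,
with $\zeta=2\epsilon$.
\end{abstract}

\section{Introduction}

In two dimensions the reaction $A+A\to\varnothing$ does not follow the rate
equation $\dot n=-Kn^2$. Diffusing particles meet the same partners
repeatedly, a depletion zone grows around each survivor, and the density
decays as $\ln t/(8\pi Dt)$ \cite{BG,Arratia,Lee}. The law $1/t$ is recovered
for $d\ge3$ \cite{BG,BK}. Reactants in a fluid are also stirred, and it is
natural to ask which flows are strong enough to remove the logarithm.

This question has been studied with the renormalization group (RG) for
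quenched and time-dependent Gaussian drifts \cite{DP,TPD}. The work closest to
ours is that of Hnatich, Honkonen and Lu\v{c}ivjansk\'y \cite{HHL}. They used
the Gaussian ensemble with finite correlation time \cite{Antonov} and found
the fixed points and their regions of stability at two loops. They later
treated compressible flows \cite{HHLc} and the stochastic Navier--Stokes
equation \cite{HHLns}. All these results are expansions in small exponents.
The rigorous results known to us for such long-range flows concern transport
without reaction. They include logarithmic superdiffusion in the marginal
case \cite{TV,CHT} and power-law superdiffusion in a frozen field with small
$\epsilon$ \cite{ABK}.

In this paper the decay of the density in the model of \cite{HHL} is
determined at finite values of the exponents, for any strength of the flow,
any reaction rate and any initial density. For $d=2$ and
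$\zeta=2\epsilon-\max(\eta,0)>0$ we prove that
\[
 n(t)=\frac{1+O(t^{-a})}{Kt},\qquad
 K\sim\frac{4\pi D\zeta}{\ln(1/g)}\quad(g\to0),
\]
and for $\zeta\le0$ we prove that $tn(t)\to\infty$. The full statement is the
Theorem of Section~\ref{sec:regimes}.

In Section~\ref{sec:rate} the many-body problem is reduced to a two-body
problem, following the strategy of van den Berg and Kesten \cite{BK}. The
reduction requires the collision probability of two particles to decay faster
than $1/t$, while in the plane general heat kernel theory gives only $1/t$.
The missing power is obtained in Section~\ref{sec:IR}. As in
\cite{LQSY,TV,CHT}, we study a resolvent in the Wiener chaos of the velocity.
Instead of truncating the order of the chaos, we sort all orders by scale and
apply Widman's hole-filling argument \cite{Widman}.

\section{Lattice model}

Let $d\ge2$. The velocity $v$ is a centred Gaussian field with the correlator
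\begin{equation}\label{cov}
 \E\,v_i(t,x)v_j(0,0)=g\int_{|k|\le1}\frac{d^dk}{(2\pi)^d}
 \Bigl(\delta_{ij}-\frac{k_ik_j}{|k|^2}\Bigr)
 |k|^{2-d-2\epsilon}\,{\rm e}^{-\gamma(k)|t|+ik\cdot x},
\end{equation}
where $\gamma(k)=u_0D|k|^{2-\eta}$. We assume
\begin{equation}\label{param}
 \epsilon<1,\qquad\eta\le2,\qquad u_0\ge0,\qquad g,D>0 .
\end{equation}
For $u_0>0$ and $g=g_0D^2/2u_0$ this corresponds to the kernel
$g_0D^3|k|^{4-d-2\epsilon-\eta}/(\omega^2+\gamma^2)$, which is the form
underlying the canonical dimensions and $\beta$ functions of \cite{HHL}. The
value $u_0=0$ gives a frozen field. Put
\[
 \eta_+=\begin{cases}\max(\eta,0),&u_0>0,\\0,&u_0=0,\end{cases}
 \qquad\qquad\zeta=2\epsilon-\eta_+ .
\]
The condition $\epsilon<1$ is exactly the condition for (\ref{cov}) to
converge. Where explicitly stated, we also consider the model with an
\emph{outer scale}, in which the integral is restricted to $|k|\ge k_0>0$ and
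$\epsilon$ is arbitrary.

The local reaction is regularized on $\mathbb Z^d$. For neighbouring sites let
$F_t(x,y)$ be the flux of $v$ from the unit cube centred at $x$ into the one
centred at $y$. Given $v$, particles jump independently from $x$ to $y$ at the
rate
\[
 c_t(x,y)=D+\max\{F_t(x,y),0\}.
\]
Each pair on the same site annihilates at the rate $\lambda>0$, which is
$2\lambda_0D_0$ in the notation of \cite{HHL}. The initial occupation numbers
are independent Poisson variables with mean $n_0>0$. Below, $C$ and $c$ denote
positive constants that may depend on the parameters, but not on time or on
the realization of $v$.

Since $\gamma$ is bounded, the rates are continuous in $t$, and their suprema
over bounded time intervals have all moments. Almost surely they grow
sublinearly in $|x|$, so neither the walk nor its time reversal explodes.
Bounded solutions of the linear equations below are therefore given by
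Duhamel's formula.

Let $P_{t,s}(x,y)$ be the probability of moving from $y$ at time $s$ to $x$ at
time $t$. Incompressibility gives $\sum_yc_t(x,y)=\sum_yc_t(y,x)$. Hence $P$
is doubly stochastic and is the propagator of
\[
 (L_tf)(x)=\sum_yc_t(y,x)[f(y)-f(x)].
\]
Since $c_t\ge D$, the function $f_t=P_{t,s}f_s$ satisfies the energy
inequality, and Nash's argument \cite{Nash} applies:
\begin{equation}\label{nash}
 \|f_t\|_2^2+2D\int_s^t\|\nabla f_r\|_2^2\,dr\le\|f_s\|_2^2,\qquad
 P_{t,s}(x,y)\le\frac{C}{(1+t-s)^{d/2}} .
\end{equation}
Here $\nabla$ is the forward lattice gradient. Both bounds are obtained first
for the walk killed outside a box, and then by letting the box grow. By
translation invariance, $\E P_{t,s}f=\E f$ and $\E L_tf=0$ for every bounded
field $f$ that is stationary jointly with $v$.

For fixed $v$, let $\rho_k(t;x_1,\dots,x_k)$ be the mean number of ordered
$k$-tuples of distinct particles at $x_1,\dots,x_k$. Write $\rho=\rho_1$ and
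$b(t,x)=\rho_2(t;x,x)$. The mean density is $n(t)=\E\rho(t,0)$. The master
equation gives
\begin{align}
 \partial_t\rho&=L\rho-\lambda b,\label{h1}\\
 \partial_t\rho_2&=(L^{(2)}-\lambda\delta)\rho_2
   -\lambda\rho_3(x,x,y)-\lambda\rho_3(x,y,y),\label{h2}
\end{align}
where $L^{(2)}$ is the sum of the operators $L$ acting on $x$ and on $y$, and
$\delta=\delta_{xy}$.

Let $Q_{t,s}\le P_{t,s}\otimes P_{t,s}$ be the propagator of
$L^{(2)}-\lambda\delta$. Then $h_s(t,x)=(Q_{t,t-s}1)(x,x)$ is the probability
that two particles, traced backwards from $(t,x)$, do not react within a time
$s$. Define
\[
 h=\lim_{s\to\infty}h_s,\qquad K(s)=\lambda\E h_s,\qquad K=\lambda\E h,
 \qquad\chi(s)=\E\sum_yP_{s,0}(0,y)^2 .
\]
Thus $\chi$ is the collision probability of two non-reacting particles. We
have
\begin{equation}\label{dh}
 -\partial_sh_s(t,x)=\lambda(Q_{t,t-s}\delta)(x,x)
 \le\lambda\sum_yP_{t,t-s}(x,y)^2 .
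\end{equation}

The infinite system is constructed in Appendix A, where the following facts
are also proved.

\begin{lemma}\label{lem:corr}
For almost every $v$ we have $\rho_k\le n_0^k$ and
\begin{equation}\label{neg}
 \rho_2(x,y)\le\rho(x)\rho(y),\qquad\rho_3(x,y,z)\le\rho_2(x,y)\rho(z).
\end{equation}
Moreover,
\begin{equation}\label{lower}
 n(t)\ge\Bigl[n_0^{-1}+2\int_0^tK(s)\,ds\Bigr]^{-1}.
\end{equation}
\end{lemma}

\section{Density fluctuations and the rate equation}\label{sec:rate}

We begin with bounds that hold for each realization of the flow, with or
without an outer scale.

\begin{lemma}\label{lem:apriori}
For all $t>0$ and all $x$,
\[
 (n_0^{-1}+\lambda t)^{-1}\le\rho(t,x)\le C\,\frac{\ln(2+t)}{t}.
\]
\end{lemma}

\begin{proof}
The lower bound follows from (\ref{h1}), $b\le\rho^2$ and the comparison
principle.

For the upper bound put $\Theta=\rho\otimes\rho-\rho_2\ge0$. The variance of
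the sum of $f$ over all particles is nonnegative. Hence, for $f\ge0$,
\begin{equation}\label{var}
 \sum_{x,y}f(x)f(y)\Theta(x,y)\le\sum_x\rho(x)f(x)^2 .
\end{equation}
By (\ref{h1}), (\ref{h2}) and (\ref{neg}),
$\partial_t\Theta\le L^{(2)}\Theta+\lambda\delta b$. Duhamel's formula on the
diagonal and (\ref{var}) give
\[
 \rho(t,x)^2-b(t,x)\le\sum_yP_{t,s}(x,y)^2\rho(s,y)
 +\lambda\int_s^t\sum_yP_{t,r}(x,y)^2b(r,y)\,dr .
\]
Fix $T$ and $x_0$, and let $m(t)=(P_{T,t}\rho(t))(x_0)$, so that
$m'=-\lambda(P_{T,t}b)(x_0)\le0$. Bound one factor $P$ in each square by
(\ref{nash}), apply $P_{T,t}$, and use Jensen's inequality. The result is
\[
 m(t)^2\le-\frac{m'(t)}\lambda+\frac{Cm(s)}{t-s}
 -C\int_s^t\frac{m'(r)\,dr}{1+t-r}.
\]
Integration over $3s/2\le t\le2s\le T$ yields
$s\,m(2s)^2\le Cm(s)\ln(2+s)$. Thus $Y(s)=sm(s)/\ln(2+s)$ obeys
$Y(2s)^2\le CY(s)$, and $Y(s)\le n_0/\ln2$ for $s\le1$. Iteration along
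$s=2^{-i}T$ gives $Y(T)\le\max(C,n_0/\ln2)$.
\end{proof}

In the rest of this section we assume that, for some $\sigma>0$,
\begin{equation}\label{H}
 \chi(s)\le C(1+s)^{-1-\sigma}.
\end{equation}
Then (\ref{dh}) gives $\E(h_s-h)\le Cs^{-\sigma}$. Also, $h$ is the mean of
${\rm e}^{-\lambda\tau}$, where $\tau$ is the total time that the two backward
walks spend together. So by Jensen's inequality
\[
 K\ge\lambda\exp\Bigl(-\lambda\int_0^\infty\chi(s)\,ds\Bigr)>0 .
\]

\begin{lemma}\label{lem:avg}
Let $h^\ell$ be the average of $h(t,\cdot)$ over the cube
$\{0,\dots,\ell-1\}^d$. Under (\ref{H}), $\E|h^\ell-\E h|\le C\ell^{-c}$.
\end{lemma}

\begin{proof}
Let $e$ be a unit lattice vector. The spectral density of $F_t(x,x+e)$ is at
most $C|k|^{2-d-2\epsilon}$, which is integrable to some power greater than
one. By the H\"older and Hausdorff--Young inequalities there is
$p\in(2,\infty)$ such that
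\[
 \E\Bigl(\sum_x\xi(x)F_t(x,x+e)\Bigr)^2\le C\|\xi\|_{p/(p-1)}^2 .
\]
By duality, every Cameron--Martin shift $f$ of the Gaussian process $F$
satisfies $\|\bar f_t\|_p\le C\|f\|_{\rm CM}$ for all $t$, where
$\bar f_t(x)=\sum_y|f_t(x,y)|$.

The shift changes each rate by at most $|f_t(x,y)|$. Since $0\le Q1\le1$ for
both flows, Duhamel's formula shows that $h_s(t,x)$ changes by at most
$2\int_{t-s}^t(P_{t,r}\bar f_r)(x)\,dr$. As $P$ is a contraction of $\ell^p$,
the cube average $h_s^\ell$ changes by at most
$Cs\ell^{-d/p}\|f\|_{\rm CM}$. By the Gaussian Poincar\'e inequality
\cite{Bogachev}, the standard deviation of a functional does not exceed its
Lipschitz constant in Cameron--Martin directions. Hence
\[
 \E|h^\ell-\E h|\le Cs^{-\sigma}+Cs\ell^{-d/p},
\]
and we take $s=\ell^{d/(2p)}$.
\end{proof}

\begin{proposition}\label{prop:rate}
Under (\ref{H}) there is $a>0$ such that
\[
 n(t)=\frac{1+O(t^{-a})}{Kt},\qquad\E|Kt\rho(t,0)-1|=O(t^{-a}).
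\]
\end{proposition}

\begin{proof}
Call a function of $t$ \emph{negligible} if the integral of its absolute value
over $[T,2T]$ is $O(T^{-1-a})$ for some $a>0$. Let $\bar\rho=C\ln T/T$ be the
bound of Lemma~\ref{lem:apriori} on $[T/2,2T]$. Put $V(t)=\E\rho(t,0)^2$. From
(\ref{h1}) and $\E L\rho^2=0$ we get
\begin{equation}\label{dV}
 V'\le-2D\,\E|\nabla\rho|^2 .
\end{equation}

\emph{Step 1: $\E|b-h\rho^2|$ is negligible.}
Take $s=T^{2/(2+\sigma)}$, and abbreviate $P=P_{t,t-s}$, $Q=Q_{t,t-s}$ and
$\rho_-=\rho(t-s)$. By (\ref{h2}) and (\ref{neg}),
\[
 b(t,0)=Q(\rho_-\otimes\rho_-)(0,0)-Q\Theta(t-s)(0,0)+O(s\bar\rho^3).
\]
By (\ref{var}), the mean of $Q\Theta(t-s)(0,0)$ is at most $\bar\rho\chi(s)$.
The first term differs from $h_s\rho(t,0)^2$ by at most
\[
 2\bar\rho\sum_yP(0,y)|\rho_-(y)-\rho(t,0)| .
\]
Here $0\le P\rho_--\rho(t)\le\lambda s\bar\rho^2$, and
\[
 \E\sum_yP(0,y)\bigl[\rho_-(y)-P\rho_-(0)\bigr]^2
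 =V(t-s)-\E(P\rho_-)^2\le V(t-s)-V(t).
\]
The integral of the right-hand side over $[T,2T]$ is at most $s\bar\rho^2$.
Consequently
\[
 \int_T^{2T}\E|b-h\rho^2|\,dt\le
 C\bigl[Ts\bar\rho^3+T\bar\rho s^{-1-\sigma}
 +(Ts)^{1/2}\bar\rho^2+T\bar\rho^2s^{-\sigma}\bigr].
\]
With our choice of $s$, each term is $O(T^{-1-a})$.

\emph{Step 2: $\lambda\E(h\rho^2)-KV$ is negligible.}
By stationarity, $\E(h\rho^2)=\E[h(z)\rho(z)^2]$ for every site $z$. Since
$h\le1$, averaging over the cube gives
\[
 |\E(h\rho^2)-\E[h^\ell\rho(0)^2]|
 \le C\bar\rho\,\ell\,(\E|\nabla\rho|^2)^{1/2}.
\]
By (\ref{dV}), the integral of this over $[T,2T]$ is at most
$C\bar\rho^2\ell T^{1/2}$. By Lemma~\ref{lem:avg}, replacing $h^\ell$ by
$\E h$ costs at most $CT\bar\rho^2\ell^{-c}$. Take
$\ell=\lceil T^{1/4}\rceil$.

\emph{Step 3: two rate equations.}
Let $W=\E\rho^{-1}$. Convexity gives $-\rho^{-2}L\rho\le L\rho^{-1}$, so
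$W'\le\lambda\E(b/\rho^2)$. Also $n'=-\lambda\E b$ and $V\ge n^2$. Steps 1 and
2 and the lower bound of Lemma~\ref{lem:apriori} now give, for $t\ge1$,
\[
 W'\le K+t^2r(t),\qquad(1/n)'\ge K-t^2r(t),
\]
with $r$ negligible. We may take $a<1$. Integrating over dyadic intervals, and
using $1/n\le W$, we find
\[
 Kt-Ct^{1-a}\le1/n(t)\le W(t)\le Kt+Ct^{1-a}.
\]
This is the first claim. For $X=Kt\rho(t,0)$ it implies
\[
 \E[(X-1)^2/X]=\E X+\E X^{-1}-2=O(t^{-a}).
\]
The Cauchy--Schwarz inequality gives the second claim, after halving $a$.
\end{proof}

\section{Power counting and IR estimates}\label{sec:IR}

In this section $d=2$. Let $\cH$ be the space of translation covariant
functions $u(x,y)$ of the field $v(0,\cdot)$, with the norm
$\|u\|^2=\E\sum_yu(0,y)^2$. Expand $u$ in Wick monomials of the Fourier modes
of $v(0,\cdot)$, and take the Fourier transform in $y-x$. A component is then
labelled by the wave vectors $k_1,\dots,k_l$ of its velocity modes and by the
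momenta $p,q\in[-\pi,\pi]^2$ conjugate to $x,y$, with
$p+q=\sum k_i$ modulo $2\pi$.

The velocity is a stationary reversible Markov process. Its generator is
$-\Gamma$, where $\Gamma$ is multiplication by $\sum_i\gamma(k_i)$. For the
gradient in both variables,
\[
 \|\nabla u\|^2=\langle u,[\omega(p)+\omega(q)]u\rangle,\qquad
 \omega(q)=4-2\cos q_1-2\cos q_2 .
\]

Let $\nabla^1_e$ and $\nabla^2_e$ be the differences in $x$ and in $y$ along
the four unit vectors $e$. Put $F^1_e=F(x,x+e)$ and $F^2_e=F(y,y+e)$. Then
$L^{(2)}=S-\cA$, where
\begin{gather}
 S=\sum_{i,e}\bigl(D+\tfrac12|F^i_e|\bigr)\nabla^i_e,\qquad
 \cA=\cA^1+\cA^2,\nonumber\\
 \cA^i\varphi=\frac12\sum_eF^i_e\nabla^i_e\varphi
 =-\frac12\sum_e(\nabla^i_e)^*(F^i_e\varphi).\label{A}
\end{gather}
The last equality follows from incompressibility and shows that $\cA$ is
antisymmetric. A subscript $B$ on $F$ or $\cA$ will mean that only the modes
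with $k\in B$ are kept. Multiplication by $F^1_{e,B}$ creates or removes one
such mode, changes $p$ by $\pm k$, and leaves $q$ fixed. The same holds for
$F^2_{e,B}$ with $p$ and $q$ exchanged.

For $\mu>0$ let $\cE$ be the symmetric form of $\mu+\Gamma-S$. It satisfies
\begin{equation}\label{coerc}
 \cE(u)\ge\mu\|u\|^2+\langle u,\Gamma u\rangle+D\|\nabla u\|^2 .
\end{equation}

When $\zeta>0$ we have $0<\epsilon<1$, and we assign a scale to every
component, whatever its order $l$. Put $\theta=1-\epsilon$ and
$\Lambda=\sum_i|k_i|^\theta$. Let $\Pi_\kappa$ be the orthogonal projection
onto the components with
\[
 \Lambda\le\kappa^\theta,\qquad|p|\le\kappa,\qquad|q|\le\kappa .
\]
The point of this definition is that the unbounded Gaussian field becomes a
bounded operator, of the size predicted by power counting. Namely, if
$\varphi=\Pi_\kappa\varphi$ and $B\subset\{|k|\le R\}$, then
\begin{equation}\label{field}
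 \|F^i_{e,B}\varphi\|\le Cg^{1/2}R^{\theta/2}(R+\kappa)^{\theta/2}\|\varphi\|.
\end{equation}
To see this, write $F^i_{e,B}$ at fixed $x,y$ as a sum ${\sf a}(f)+{\sf a}^*(f)$
of annihilation and creation operators, with
$|f(k)|^2\le Cg|k|^{-2\epsilon}1_B(k)$. The Cauchy--Schwarz inequality and the
commutation relation give the standard bounds
\[
 \|{\sf a}(f)\varphi\|\le\bigl\||k|^{-\theta/2}f\bigr\|_2\,
 \|\Lambda^{1/2}\varphi\|,\qquad
 \|{\sf a}^*(f)\varphi\|^2=\|{\sf a}(f)\varphi\|^2+\|f\|_2^2\|\varphi\|^2 .
\]
Since $\||k|^{-\theta/2}f\|_2^2\le CgR^\theta$ and
$\|f\|_2^2\le CgR^{2\theta}$, (\ref{field}) follows.

We need the two-particle resolvents without and with reaction,
\begin{align*}
 G&=\int_0^\infty{\rm e}^{-\mu s}\,
   \E[(P_{0,-s}\otimes P_{0,-s})\delta\mid v(0,\cdot)]\,ds,\\
 U&=\lambda\int_0^\infty{\rm e}^{-\mu s}\,
   \E[Q_{0,-s}\delta\mid v(0,\cdot)]\,ds .
\end{align*}
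Their equations are justified in Appendix B in the following form.

\begin{lemma}\label{lem:weak}
Let either $u=G$ and $j=1$, or $u=U$ and $j=\lambda[1-U(0,0)]$. Then
$u\in\cH$ and
\begin{equation}\label{weak}
 \cE(u)\le\E[j\,u(0,0)],\qquad
 \cE(u,\varphi)-\langle u,\cA\varphi\rangle=\E[j\,\varphi(0,0)].
\end{equation}
Here $\varphi$ may be any nonrandom finitely supported function of $y-x$, also
in the model with an outer scale. If $\zeta>0$, it may also be any element of
the range of some $\Pi_\kappa$.
\end{lemma}

Put $\tilde K(\mu)=\mu\int_0^\infty{\rm e}^{-\mu s}K(s)\,ds$, which tends to
$K$ as $\mu\to0$. For $u=U$, relations (\ref{dh}) and (\ref{weak}) give
\begin{equation}\label{Kt}
 \E j=\tilde K,\qquad\cE(U)+\lambda^{-1}\E j^2\le\tilde K .
\end{equation}

The next estimate is the central one. It says that the scales larger than
$1/\kappa$ carry a fraction of the dissipation that vanishes as a power of
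$\kappa$.

\begin{proposition}\label{prop:hole}
Let $\zeta>0$. There are $\kappa_0,\alpha\in(0,1)$ and $C$, independent of
$\mu$ and uniform for $g$ in bounded sets, with the following property. Let
$(u,j)$ be as in Lemma~\ref{lem:weak}, and put $Z=\cE(u)+\E j^2$ and
$\kappa_*=\min(\kappa_0,g^{1/\zeta})$. Then
\[
 I(\kappa):=\|\nabla\Pi_\kappa u\|^2\le C(\kappa/\kappa_*)^\alpha Z
 \qquad\text{for all }\kappa\ge\sqrt\mu .
\]
\end{proposition}

\begin{proof}
First let $\sqrt\mu\le\kappa\le\kappa_*$. Put
\[
 w=\Pi_\kappa u,\qquad B=\{4\kappa<|k|\le8\kappa\},\qquad\varphi=\cA_Bw .
\]
All modes of $w$ have $|k|\le\kappa$. Hence every component of $\varphi$ has
exactly one mode in $B$, and satisfies $\Lambda\le9\kappa^\theta$ and
$|p|,|q|\le9\kappa$. The function $(\cA-\cA_B)w$ has no mode in $B$, so
$\langle w,\cA\varphi\rangle=-\langle\cA w,\varphi\rangle=-\|\varphi\|^2$.
Thus (\ref{weak}) becomes
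\begin{equation}\label{test}
 \|\varphi\|^2=\E[j\varphi(0,0)]-\cE(u,\varphi)
 +\langle u-w,\cA\varphi\rangle .
\end{equation}

\emph{Step 1: the left-hand side.}
The functions $\cA^1_Bw$ and $\cA^2_Bw$ are orthogonal, since $|p|\ge3\kappa$
for the first and $|p|\le\kappa$ for the second. Integrating a Fourier mode
over the sides of a unit square, we find that $\cA^1_B$ creates the mode $k$
with the amplitude, up to a phase,
\[
 \frac{g^{1/2}}{\pi|k|^{1+\epsilon}}
 \Bigl[\sin\frac{k_2}2\sin\Bigl(p_1+\frac{k_1}2\Bigr)
 -\sin\frac{k_1}2\sin\Bigl(p_2+\frac{k_2}2\Bigr)\Bigr].
\]
In this formula the subscripts denote Cartesian components. The bracket
vanishes at $p=0$ and equals $\frac12(k_2p_1-k_1p_2)+O(\kappa^3|p|)$. For small
$\kappa_0$, the integral of the squared amplitude over $B$ is therefore at
least $cg\kappa^{2\theta}|p|^2$. There are no exchange terms, because $w$ has
no mode in $B$. The same applies to $\cA^2_B$, and so
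\begin{equation}\label{main}
 \|\varphi\|^2\ge cg\kappa^{2\theta}I(\kappa).
\end{equation}

\emph{Step 2: the source and the symmetric part.}
The Fourier transform of $\varphi(0,\cdot)$ is supported in $|q|\le9\kappa$.
Hence $\E\varphi(0,0)^2\le C\kappa^2\|\varphi\|^2$. Since $2-\eta_+>\theta$,
on the components of $\varphi$ we have
\[
 \Gamma\le u_0D\sum_i|k_i|^{2-\eta_+}\le u_0D\Lambda^{(2-\eta_+)/\theta}
 \le C\kappa^{2-\eta_+}.
\]
By (\ref{field}) with $R=1$,
$\langle\varphi,-S\varphi\rangle\le C\|\nabla\varphi\|^2
\le C\kappa^2\|\varphi\|^2$. Using $\mu\le\kappa^2$ and
$2-\eta_+=2\theta+\zeta$, we obtain
\begin{equation}\label{sym}
 |\E[j\varphi(0,0)]|+|\cE(u,\varphi)|
 \le C\kappa^{\theta+\zeta/2}Z^{1/2}\|\varphi\| .
\end{equation}

\emph{Step 3: the advection term.}
Split the modes into $B_5=\{|k|\le2^5\kappa\}$ and the shells
$B_m=\{2^{m-1}\kappa<|k|\le2^m\kappa\}$, $m\ge6$. There is a fixed integer
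$m_0$ such that $F^i_{e,B_m}\varphi$ and $\cA^i_{B_m}\varphi$ lie in the range
of $\Pi_{2^{m+m_0}\kappa}$. We claim that for $m\ge5$
\begin{equation}\label{adv}
 |\langle u-w,\cA^i_{B_m}\varphi\rangle|\le
 C2^{-\epsilon m}g^{1/2}\kappa^\theta\|\varphi\|\,
 \|\nabla\Pi_{2^{m+m_0}\kappa}(u-w)\| .
\end{equation}
For $m=5$ this follows from the second form in (\ref{A}) and from
(\ref{field}). For $m\ge6$ the first form gives
\[
 \|\cA^i_{B_m}\varphi\|\le Cg^{1/2}(2^m\kappa)^\theta\kappa\|\varphi\| .
\]
In this function the momentum of particle $i$ has modulus at least
$2^{m-1}\kappa-9\kappa\ge2^{m-2}\kappa$. No reduction modulo $2\pi$ occurs,
since $|k|\le1$ and $\kappa_0$ is small. Estimating $u-w$ by its gradient on
these components gains a factor $C(2^m\kappa)^{-1}$, which proves (\ref{adv}).
By orthogonality, the last factor in (\ref{adv}) equals
$[I(2^{m+m_0}\kappa)-I(\kappa)]^{1/2}$.

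\emph{Step 4: hole filling.}
Insert (\ref{sym}) and (\ref{adv}) into (\ref{test}), divide by $\|\varphi\|$,
and use (\ref{main}) and the Cauchy--Schwarz inequality in $m$. For any
$\alpha\in(0,\zeta)$ we have $\kappa^\zeta/g\le(\kappa/\kappa_*)^\alpha$.
Therefore
\begin{equation}\label{hole}
 I(\kappa)\le C_1\sum_{m\ge1}2^{-\epsilon m}[I(2^m\kappa)-I(\kappa)]
 +C_1(\kappa/\kappa_*)^\alpha Z,
\end{equation}
with $C_1\ge1/D$ independent of $\alpha$. Since $I$ is nondecreasing and
$I\le Z/D$, inequality (\ref{hole}) also holds for $\kappa>\kappa_*$.

Let $C_2=C_1\sum_{m\ge1}2^{-\epsilon m}$. Choose $\alpha<\min(\epsilon,\zeta)$
so small that $C_1\sum_{m\ge1}2^{(\alpha-\epsilon)m}\le C_2+\frac12$. The
number
\[
 X=\sup_{\kappa\ge\sqrt\mu}(\kappa_*/\kappa)^\alpha I(\kappa)
\]
is finite. Moving $C_2I(\kappa)$ to the left in (\ref{hole}) gives
$(1+C_2)X\le(C_2+\frac12)X+C_1Z$. Hence $X\le2C_1Z$.
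\end{proof}

Let $\hat u(q)$ be the Fourier transform of $\E u(0,\cdot)$. This is the
component without velocity modes, for which $p=-q$ and $\Lambda=0$. By the
Cauchy--Schwarz inequality, the integral of $|\hat u|$ over
$\kappa/2<|q|\le\kappa$ is at most $CI(\kappa)^{1/2}$. Summing over dyadic
annuli gives
\begin{equation}\label{low}
 \int_{\sqrt\mu\le|q|\le\kappa}|\hat u|\,dq
 \le C(\kappa/\kappa_*)^{\alpha/2}Z^{1/2},\qquad
 \sqrt\mu\le\kappa\le\kappa_* .
\end{equation}
The disc $|q|\le\sqrt\mu$ contributes at most $C\sqrt\mu\|u\|\le CZ^{1/2}$.
For $|q|>\kappa_*$ we use the Cauchy--Schwarz inequality together with
\[
 2D\int\frac{\omega|\hat u|^2\,dq}{(2\pi)^2}\le\cE(u),\qquad
 \int_{|q|>\kappa_*}\frac{dq}{(2\pi)^2\,2D\omega}
 =\frac{\ln(1/\kappa_*)}{4\pi D}+O(1).
\]
The three regions together give, for $\zeta>0$ and $\mu\le\kappa_*^2$,
\begin{equation}\label{point}
 \E u(0,0)\le\Bigl[\frac{\ln(1/\kappa_*)}{4\pi D}\,\cE(u)\Bigr]^{1/2}
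 +CZ^{1/2}.
\end{equation}

\begin{proposition}\label{prop:chi}
If $d=2$ and $\zeta>0$, then (\ref{H}) holds with $\sigma=\alpha/8$.
\end{proposition}

\begin{proof}
Take $u=G$. Then $Z\le\E G(0,0)+1$ by (\ref{weak}), so (\ref{point}) shows
that $Z$ stays bounded as $\mu\to0$. By translation invariance,
\[
 \hat G(q)=\int_0^\infty{\rm e}^{-\mu s}\hat\chi_s(q)\,ds,\qquad
 \hat\chi_s(q)=\E\Bigl|\sum_x{\rm e}^{-iq\cdot x}P_{s,0}(x,0)\Bigr|^2,
\]
and $\chi(s)=(2\pi)^{-2}\int\hat\chi_s\,dq$. Letting $\mu\to0$ in (\ref{low})
gives
\[
 \int_0^\infty ds\int_{|q|\le\kappa}\hat\chi_s\,dq\le C\kappa^{\alpha/2}.
\]
By (\ref{nash}), $\chi$ is nonincreasing and
\[
 \int_t^\infty ds\int\omega\hat\chi_s\,dq\le C\chi(t)\le C/t .
\]
Therefore
$t\chi(2t)\le\int_t^{2t}\chi(s)\,ds\le C\kappa^{\alpha/2}+C/(\kappa^2t)$. For
large $t$ take $\kappa=t^{-1/4}$.
\end{proof}

We also need a bound in the opposite direction, valid for either sign of
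$\zeta$. Define
\[
 J(R)=g\int_0^1\min(1,k^2R^2)\,k^{-1-\zeta}\,dk,
\]
with lower limit $k_0$ if there is an outer scale. For $R\ge2$, the function
$J(R)$ is at most $CgR^\zeta$ if $0<\zeta<2$, and at most $Cg\ln R$ if
$\zeta=0$. It is bounded if $\zeta<0$ or if there is an outer scale.

\begin{lemma}\label{lem:cap}
For every finitely supported $\varphi$ on $\mathbb Z^2$ with $\varphi(0)=1$,
\[
 \tilde K(\mu)^{1/2}\le
 \Bigl[\sum_r\bigl(\mu\varphi^2+(2D+Cg^{1/2})|\nabla\varphi|^2\bigr)\Bigr]^{1/2}
 +C\Bigl[\sum_rJ(2+|r|)|\nabla\varphi|^2\Bigr]^{1/2},
\]
with $C$ independent of $g$ and $\mu$.
\end{lemma}

\begin{proof}
Use $\varphi(y-x)$ in (\ref{weak}). By (\ref{Kt}),
$\tilde K=\cE(U,\varphi)-\langle U,\cA\varphi\rangle$ and
$\cE(U)\le\tilde K$. Since $\E|F|\le Cg^{1/2}$, the first bracket bounds
$\cE(\varphi)$. Next,
\[
 \cA\varphi(0,r)=\frac12\sum_e[F(r,r+e)-F(-e,0)]\,[\varphi(r+e)-\varphi(r)] .
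\]
This function contains one velocity mode. The two fluxes are translates of
each other by $r+e$, so the amplitude of the mode $k$ in their difference is
at most $Cg^{1/2}|k|^{-\epsilon}\min(1,|k||r+e|)$. On components with one mode
we have $p+q=k$, and hence
\[
 \Gamma+D\omega(p)+D\omega(q)\ge c|k|^{2-\eta_+}.
\]
By (\ref{coerc}) and the Cauchy--Schwarz inequality,
\[
 \langle U,\cA\varphi\rangle^2\le C\cE(U)\sum_rJ(2+|r|)|\nabla\varphi|^2 .
 \qedhere
\]
\end{proof}

\section{Long-time regimes}\label{sec:regimes}

\begin{theorem}
Assume (\ref{param}), and let $\lambda,n_0>0$ be arbitrary.
\begin{enumerate}[(a)]
\item Let $d=2$ and $\zeta>0$, or let $d\ge3$. Then $K=\lambda\E h>0$, and for
some $a>0$
\[
 n(t)=\frac{1+O(t^{-a})}{Kt},\qquad\E|Kt\rho(t,0)-1|=O(t^{-a}).
\]
\item Let $d=2$ and $\zeta>0$. With the other parameters fixed,
\[
 \lim_{g\to0}K\ln(1/g)=4\pi D\zeta .
\]
\item Let $d=2$ and $\zeta<0$. Then $c\ln t\le tn(t)\le C\ln t$ for large $t$.
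The same holds for every $\epsilon$ if there is an outer scale.
\item Let $d=2$ and $\zeta=0$. Then $c\ln\ln t\le tn(t)\le C\ln t$ for large
$t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Condition (\ref{H}) holds by Proposition~\ref{prop:chi} for $d=2$, and by
(\ref{nash}) for $d\ge3$. Apply Proposition~\ref{prop:rate}.

(b) The function $\varphi_R(r)=\max\{0,1-\ln(1+|r|)/\ln R\}$ satisfies
\[
 \sum_r\varphi_R^2\le CR^2,\qquad
 \sum_r|\nabla\varphi_R|^2=\frac{2\pi+o(1)}{\ln R}\quad(R\to\infty).
\]
Use it in Lemma~\ref{lem:cap} with $R=g^{-(1-\beta)/\zeta}$, $0<\beta<1$, and
let $\mu\to0$. On the support of $\nabla\varphi_R$ we have $J\le Cg^\beta$.
Hence $K\le(4\pi D+o(1))/\ln R$ as $g\to0$. Since $\beta$ is arbitrary,
$\limsup K\ln(1/g)\le4\pi D\zeta$. In particular $K\to0$.

For the lower bound take $u=U$ in (\ref{point}). By (\ref{Kt}),
$\E U(0,0)=1-\tilde K/\lambda$, $\cE(U)\le\tilde K$ and
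$Z\le(1+\lambda)\tilde K$. For small $g$ we have $\kappa_*=g^{1/\zeta}$, and
the limit $\mu\to0$ gives
\[
 1-\frac K\lambda\le\Bigl[\frac{K\ln(1/g)}{4\pi D\zeta}\Bigr]^{1/2}+CK^{1/2},
\]
with $C$ independent of $g$. Thus $\liminf K\ln(1/g)\ge4\pi D\zeta$.

(c), (d) The upper bounds are Lemma~\ref{lem:apriori}. For the lower bounds
put $R=\mu^{-1/4}$. In case (c), Lemma~\ref{lem:cap} with $\varphi_R$ gives
$\tilde K\le C/\ln(1/\mu)$. In case (d) take
\[
 \varphi(r)=\max\{0,1-\ln\ln({\rm e}+|r|)/\ln\ln R\}.
\]
Then $\sum_r\ln(2+|r|)|\nabla\varphi|^2\le C/\ln\ln R$, so
$\tilde K\le C/\ln\ln(1/\mu)$. Finally,
$\int_0^tK(s)\,ds\le{\rm e}\,t\tilde K(1/t)$, and (\ref{lower}) completes the
proof.
\end{proof}

These regimes can be compared with the fixed points of \cite{HHL} at $d=2$.
For small exponents, the rapid-change point 2A is stable for
$\epsilon<\eta<2\epsilon$, the frozen point 4A for $\epsilon>0$ and
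$\eta<\epsilon$, and the line 5A for $\eta=\epsilon>0$. The reaction is
irrelevant at all three, and the union of their regions is $\zeta>0$. The
Theorem shows that $\zeta=0$ is the exact boundary of the law $1/t$ throughout
the range (\ref{param}), at any coupling. The second formula in (a) shows that
this law also holds, in probability, without averaging over the flow.

Part (b) has a simple interpretation. Without a flow the effective rate
decreases as $8\pi D/\ln t$. A weak flow stops this decrease at the crossover
time $t_*=g^{-2/\zeta}$, and $8\pi D/\ln t_*=4\pi D\zeta/\ln(1/g)$. This
leading term does not depend on $\lambda$ and has no expansion in powers of
$g$.

\section{Conclusions}

For the reaction $A+A\to\varnothing$ in a planar Gaussian flow with finite or
infinite correlation time, we have shown without perturbation theory that the
law $1/(Kt)$ holds precisely when $2\epsilon>\eta_+$. The corrections are
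smaller by a power of time. The constant $K$ is fixed by a two-particle
problem, and its leading behaviour for weak flows is explicit.

Several questions are not settled here. The exponent $a$ given by the proof is
not expected to be optimal. We have not found the amplitude in regime (c), or
the exact order of $n(t)$ on the boundary $\zeta=0$. The Kolmogorov value
$\epsilon=4/3$ is covered only with a fixed outer scale, since (\ref{cov})
diverges without one. The strictly white-in-time limit $u_0=\infty$ and the
continuation to non-integer $d<2$, both considered in \cite{HHL}, lie outside
the lattice model.

\section*{Appendix A: Correlation inequalities}

Here we construct the functions $\rho_k$ and prove Lemma~\ref{lem:corr}. We
use two classical devices: the relation between annihilation and coalescence
\cite{Arratia}, and the duality of coalescing walks with Wright--Fisher
diffusions \cite{Shiga}. Related correlation inequalities appear in
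\cite{Arratia,BK}.

\emph{Construction.}
Place Poisson particles of density $2n_0$ in a finite set, and let each pair
on a site merge at the rate $\lambda$. Give each initial particle an
independent fair bit, and add the bits modulo 2 at each merger. The particles
with bit 1 form the annihilating system with initial density $n_0$. Given the
history of jumps and mergers, the bits at time $t$ are independent and fair.
Thus $\rho_k$ is $2^{-k}$ times the corresponding function of the coalescing
system.

The clusters containing a given subset of the initial particles evolve as the
coalescing system started from that subset. Hence $\rho_k$ increases with the
initial set. Comparison with free particles gives $\rho_k\le n_0^k$, because
$P$ is doubly stochastic. The limit as the initial set increases to
$\mathbb Z^d$ therefore exists and is translation covariant. It defines the
correlation functions of the infinite system.

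By non-explosion, each finite system is in turn the limit of systems in which
jumps out of a large box are suppressed. Relations (\ref{h1}) and (\ref{h2}),
in integrated form, pass to both limits. So do (\ref{neg}) and, for finitely
supported $f$, (\ref{var}). The latter extends to all $f\ge0$ by monotone
convergence.

\emph{Proof of (\ref{neg}).}
It suffices to treat the coalescing system in a box. At time $t$ give each
particle at $x$, independently, the colour $i\in\{1,\dots,k\}$ with
probability $z^i_x$, where $\sum_iz^i_x\le1$. Let $\Psi_k(t;z^1,\dots,z^k)$ be
the probability that all $k$ colours appear. It is smooth and nondecreasing in
each $z^i_x$. Put
\[
 \cG_k=\sum_{x,y,i}c_t(x,y)(z^i_y-z^i_x)\frac{\partial}{\partial z^i_x}
 +\frac\lambda2\sum_{x,i,j}z^i_x(\delta_{ij}-z^j_x)
 \frac{\partial^2}{\partial z^i_x\partial z^j_x}.
\]
Let $\Phi(z)$ be the mean of $\prod_x(1-z_x)^{N_x}$, where $N_x$ are the
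occupation numbers. The master equation reads $\partial_t\Phi=\cG_1\Phi$. By
inclusion--exclusion,
\[
 \Psi_k=\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}
 \Phi\Bigl(\sum_{i\in I}z^i\Bigr),
\]
so $\partial_t\Psi_k=\cG_k\Psi_k$. The product
$H=\Psi_{k-1}(z^1,\dots,z^{k-1})\Psi_1(z^k)$ equals $\Psi_k$ at $t=0$, by the
Poisson property. It satisfies
\[
 (\partial_t-\cG_k)H=\lambda\sum_x\sum_{i<k}z^i_xz^k_x\,
 \frac{\partial\Psi_{k-1}}{\partial z^i_x}\,
 \frac{\partial\Psi_1}{\partial z^k_x}\ge0 .
\]

We have $\cG_kf\le0$ at any maximum point of a smooth function $f$ on the
product of simplices, including boundary points. Indeed, the first-order part
moves each $z_x$ towards other points of the simplex. For the second-order
part, replace $z_x$ by $z_x+\tau(\xi-z_x)$, where $\xi$ is a random vertex of
the simplex with mean $z_x$, and expand the mean of $f$ to order $\tau^2$.

The maximum principle thus gives $\Psi_k\le H$. Take $z^i=\tau1_{\{x_i\}}$,
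divide by $\tau^k$, and let $\tau\to0$. The cases $k=2,3$ give (\ref{neg}).

\emph{Proof of (\ref{lower}).}
Start the coalescing system from a finite set. The mass of a cluster is the
number of initial particles in it. Let $M_i$ be the sum of the $i$-th powers
of the masses of the clusters at the origin at time $t$. In this paragraph
$\E$ averages over both the particles and the flow. The Cauchy--Schwarz
inequality gives $(\E M_1)^2\le\E M_0\,\E M_2$. As the initial set grows,
$\E M_0\to2n(t)$ and $\E M_1\to2n_0$.

The difference $M_2-M_1$ counts the ordered pairs of initial particles that
have merged and are at the origin. Each such pair evolves as an isolated pair.
Decomposing according to the time and place of the merger, we get
\[
 \E M_2\le2n_0+4n_0^2\lambda\int_0^t\E\sum_yP_{t,s}(0,y)h_s(s,y)\,ds
 =2n_0+4n_0^2\int_0^tK(s)\,ds .
\]
This proves (\ref{lower}).

\section*{Appendix B: The two-particle equation}

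Here we prove Lemma~\ref{lem:weak} by approximation with bounded fluxes. Keep
only the modes with $|k|>1/M$. The resulting flux $F_{>1/M}$ through a side of
a unit square is the difference of the values of a stationary Gaussian stream
function at the two ends of that side. Truncate this stream function at $\pm M$
times its standard deviation, and call the new flux $F^M$.

The flux $F^M$ is a bounded, divergence-free, covariant function of the
velocity at the same time, and $|F^M|\le|F_{>1/M}|$. On any bounded space-time
region it equals $F_{>1/M}$ with probability tending to one. Hence $F^M\to F$
locally uniformly in probability.

For $\nu\in\{0,\lambda\}$ the operator $\mathcal B=S^M-\cA^M-\nu\delta$ is
bounded and dissipative on $\cH$. Expand the corresponding time-ordered
propagator from $-s$ to $0$, applied to $\delta$, in its Dyson series, and
condition on $v(0,\cdot)$. By the Markov property and reversibility of $v$,
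the result is the Dyson series of ${\rm e}^{s(\mathcal B-\Gamma)}\delta$. The
approximate resolvents $u^M$ therefore lie in the domain of $\Gamma$ and solve
\[
 (\mu+\Gamma-S^M+\cA^M)u^M=j^M\delta .
\]
So (\ref{weak}) holds for them, with equality in the first relation.

By non-explosion, the propagators converge in probability as $M\to\infty$. By
bounded convergence, $u^M(x,y)\to u(x,y)$ in mean square for all $x,y$, and
$j^M\to j$ in mean square. The energies are bounded for fixed $\mu$, so
$u\in\cH$ and $u^M\to u$ weakly in $\cH$. Fatou's lemma for the terms $\mu$
and $S$, and lower semicontinuity of the closed form of $\Gamma$, give the
first relation in (\ref{weak}).

For the admitted test functions,
$F_{>1/M}\nabla\varphi\to F\nabla\varphi$ in $\cH$. This is immediate for
nonrandom $\varphi$, and follows from (\ref{field}) with $R=1/M$ otherwise.
Since $|F^M|\le|F_{>1/M}|$, generalized dominated convergence gives
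$S^M\varphi\to S\varphi$ and $\cA^M\varphi\to\cA\varphi$ in $\cH$. We can
therefore pass to the limit in
\[
 \langle u^M,(\mu+\Gamma-S^M-\cA^M)\varphi\rangle=\E[j^M\varphi(0,0)],
\]
which gives the second relation in (\ref{weak}).

\end{document}
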